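# Roots of quasinormal operators by expanding a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curto, Lee and Yoon proved that a left invertible subnormal operator with quasinormal square is quasinormal. We prove this by expanding a single square. The proof needs no normal extension and no criterion for quasinormality, and it applies to every hyponormal operator. A second elementary argument treats all roots and all paranormal operators under a weaker hypothesis.

## 1. Background and results

All operators are bounded and act on a complex Hilbert space $\mathcal H$. An operator $T$ is

- *quasinormal* if $T^*T^2=TT^*T$;
- *subnormal* if it is the restriction of a normal operator $N$ to an invariant subspace;
- *hyponormal* if $TT^*\le T^*T$;
- of *class A* if $T^*T\le (T^{*2}T^2)^{1/2}$;
- *paranormal* if $\|Tx\|^2\le\|T^2x\|\,\|x\|$ for all $x$.

Each class is contained in the next. In particular, a subnormal operator is hyponormal, because $\|T^*x\|\le\|N^*x\|=\|Nx\|=\|Tx\|$.

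Our subject is the root theorem of Curto, Lee and Yoon. We do not treat their results on commuting pairs.

**Theorem** ([3, Theorem 2.3]). *If $T$ is subnormal and left invertible, and $T^2$ is quasinormal, then $T$ is quasinormal.*

**Previous results.** Pietrzycki and Stochel removed left invertibility and replaced $T^2$ by any power $T^n$, first for subnormal operators [8] and then for class A [9]. Stanković [11] gave an elementary proof for subnormal operators, which is the simplest earlier proof I know. Zhou and Yang [13] recently extended the result to paranormal operators, answering [12, Question 2.11].

**What is new.** The main contribution is the proof of the following statement, which contains the theorem above. The statement itself is known from [9].

**Theorem 1.** *If $T$ is hyponormal and $T^2$ is quasinormal, then $T$ is quasinormal.*

Section 2 contains the whole proof, and Section 3 compares it with earlier ones. Section 4 is an independent supplement, which proves a strengthening of the later root theorems.

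**Theorem 2.** *Let $1\le n<p$ be integers with $p\ge3$. If $T$ is paranormal and*
$$T^{*p}T^p\le (T^{*n}T^n)^{p/n},$$
*then $T$ is quasinormal.*

## 2. Proof of Theorem 1

We use two textbook facts about positive operators $A$ and $Q$ (see [6, §2.2]).

**(a)** An operator that commutes with $Q^2$ commutes with $Q$.

**(b)** If $A^2\le Q^2$, then $A\le Q$.

**Proof.** Let $Q=(T^{*2}T^2)^{1/2}$, which commutes with $T^2$ by (a). Hyponormality gives $(T^*T)^2=T^*(TT^*)T\le Q^2$, so $TT^*\le T^*T\le Q$ by (b). Therefore
$$
\begin{aligned}
(T^*T^2-TQ)^*(T^*T^2-TQ)
&=T^{*2}(TT^*)T^2-2Q^3+Q(T^*T)Q\\
&\le T^{*2}QT^2-2Q^3+Q^3=0 .
\end{aligned}
$$
Thus $T^*T^2=TQ$. Multiplying on the left by $T^*$ gives $Q^2=T^*TQ$, so $Q$ and $T^*T$ agree on the range of $Q$. They also agree on $\ker Q$, since $0\le T^*T\le Q$. Hence $Q=T^*T$, and $T^*T^2=TT^*T$. ∎

When $T$ is left invertible, as in [3], $Q$ is invertible and the sentence about $\ker Q$ can be omitted.

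## 3. Comparison with earlier proofs

The proof in [3] writes a normal extension $N$ as a block matrix and first establishes a criterion equivalent to
$$T\text{ is quasinormal}\iff N^*N\mathcal H\subseteq\mathcal H. \tag{C}$$
It then derives a linear equation for an off-diagonal block and solves it with the spectral mapping theorem for the joint left spectrum.

The two proofs in [8] use Hansen's inequality and the theory of moment problems, respectively. The proof in [9], which covers hyponormal operators, uses Ito's theorem that $(T^{*k}T^k)^{1/k}$ increases with $k$. It also uses an intertwining theorem derived from a characterization of spectral measures.

Stanković's proof [11] is short once (C) is quoted from [2, Lemma 3.1]. In outline, the complete argument has four steps:

1. Prove both directions of (C).
2. Apply one direction to $T^n$ and $N^n$.
3. Use the $n$th-root form of (a), applied to the projection onto $\mathcal H$, to pass from $(N^*N)^n$ to $N^*N$.
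4. Apply the other direction of (C) to $T$ and $N$.

Section 2 removes the extension space, the criterion (C) and both applications of it. One computation leads from the definition of quasinormality for $T^2$ to the definition for $T$, with no lemma about quasinormal operators. This is also why it covers hyponormal operators, for which (C) cannot be stated. It is specific to squares, as is the theorem of [3], whereas [11] treats all powers.

The one ingredient of Section 2 absent from Stanković's argument is (b), the monotonicity of the square root. For completeness, here is a standard proof. If $\mu>0$ lies in the spectrum of $A-Q$, choose unit vectors $x_j$ with $(A-Q-\mu)x_j\to0$. Since $A+Q\ge A-Q$,
$$
0\ge\langle (A^2-Q^2)x_j,x_j\rangle
=\operatorname{Re}\langle (A-Q)x_j,(A+Q)x_j\rangle
\ge\mu^2+o(1),
$$
a contradiction.

## 4. All roots and paranormal operators

**Proof of Theorem 2.** By homogeneity, assume $\|T\|\le1$. Put
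$$A_k=T^{*k}T^k,\qquad Q=A_n^{1/n}.$$
These are positive contractions, with $A_0=I$, $A_n=Q^n$ and $A_p\le Q^p$.

*Step 1: an upper bound for second differences.* For $0<\lambda\le1$, let
$$Y_k(\lambda)=A_{k+2}-2\lambda A_{k+1}+\lambda^2A_k .$$
Paranormality gives
$$2\lambda\|T^{k+1}x\|^2\le2\lambda\|T^{k+2}x\|\,\|T^kx\|\le\|T^{k+2}x\|^2+\lambda^2\|T^kx\|^2,$$
so $0\le Y_k(\lambda)\le 2I$.

Comparing coefficients verifies the polynomial identity
$$
f_\lambda(t):=nt^p-p\lambda^{p-n}t^n+(p-n)\lambda^p
=\sum_{k=0}^{p-2}c_k\lambda^{p-2-k}\,t^k(t-\lambda)^2, \tag{1}
$$
where $c_k=\min\{(p-n)(k+1),\,n(p-1-k)\}\ge1$. Expand both sides and replace each monomial $t^i$ by $A_i$. This gives
$$
\sum_{k=0}^{p-2}c_k\lambda^{p-2-k}Y_k(\lambda)
=nA_p-p\lambda^{p-n}A_n+(p-n)\lambda^pI\le f_\lambda(Q).
$$
Every summand is positive and $\lambda\le 1$, so
$$\lambda^{p-2}Y_k(\lambda)\le f_\lambda(Q)\qquad(0\le k\le p-2). \tag{2}$$

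*Step 2: replacing $\lambda$ by $Q$.* We claim that
$$Z_k:=A_{k+2}-2A_{k+1}Q+A_kQ^2=0\qquad(0\le k\le p-2).$$
Fix a positive integer $m$. Let $E_1,\dots,E_m$ be the spectral projections of $Q$ for the intervals $[0,\frac1m],(\frac1m,\frac2m],\dots,(\frac{m-1}m,1]$, and let $c=\sum_k c_k$.

Take $\lambda=j/m$. On the $j$th interval, (1) gives $f_\lambda(t)\le c\lambda^{p-2}/m^2$. Hence $E_jY_k(\lambda)E_j\le (c/m^2)I$ by (2). Since $Y_k(\lambda)^2\le2Y_k(\lambda)$,
$$\|Y_k(\lambda)E_j\|\le\sqrt{2c}/m .$$
Also,
$$\|(Z_k-Y_k(\lambda))E_j\|=\big\|2A_{k+1}(\lambda-Q)E_j-A_k(\lambda^2-Q^2)E_j\big\|\le 4/m .$$
Consequently
$$
\|Z_k\|^2=\Big\|\sum_{j=1}^m Z_kE_jZ_k^*\Big\|
\le\sum_{j=1}^m\|Z_kE_j\|^2\le\frac{(\sqrt{2c}+4)^2}{m}.
$$
Letting $m\to\infty$ proves the claim.

*Step 3: solving the recurrence.* Put $D_k=A_{k+1}-A_kQ$. The equation $Z_k=0$ says that $D_{k+1}=D_kQ$. Thus $D_k=D_0Q^k$ for $k\le p-1$, and telescoping gives
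$$0=A_n-Q^n=\sum_{k=0}^{n-1}D_kQ^{n-1-k}=nD_0Q^{n-1}.$$
So $D_0$ vanishes on $\overline{\operatorname{ran}Q^n}=(\ker Q)^\perp$. If $Qx=0$, then $Z_0=0$ gives $A_2x=0$, that is, $T^2x=0$. Paranormality then gives $Tx=0$, so again $D_0x=0$.

Hence $D_0=0$, and $A_k=Q^k$ for all $k\le p$. Since $p\ge3$,
$$(A_1T-TA_1)^*(A_1T-TA_1)=T^*A_1^2T-A_2A_1-A_1A_2+A_1^3=A_3-Q^3=0 .$$
Thus $T$ commutes with $A_1=T^*T$. ∎

**Corollary** (Zhou and Yang [13]). *If $T$ is paranormal and $T^n$ is quasinormal for some $n\ge2$, then $T$ is quasinormal.*

**Proof.** We have $A_{2n}=T^{*n}A_nT^n=A_n^2$, so Theorem 2 applies with $p=2n$. ∎

**Relation to earlier work.** For class A operators, with equality in the hypothesis, Theorem 2 is due to Pietrzycki and Stochel [9, Theorem 4.1] when $p\ge n+2$, and to Pietrzycki [7, Theorem 1.3] when $p=n+1$. To my knowledge, the general paranormal statement is new. I have not compared Section 4 with the proof of the corollary in [13], and I claim no priority for any steps they may share.

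The excluded pair $(n,p)=(1,2)$ is a true exception. There are non-quasinormal operators with $T^{*2}T^2=(T^*T)^2$ [5, Example 5.5], and these are of class A, hence paranormal.

**Credit for ingredients.** The inequality $T^*T\le Q$ in Section 2 is the standard observation that hyponormal operators belong to the class A of [4]. It is also the starting point of [9]. The positivity of $Y_0(\lambda)$ comes from Ando's characterization of paranormality [1]. The spectral partition in Step 2 is a classical device, related to the fact that $\bigcap_{\lambda\in\mathbb C}\operatorname{ran}(N-\lambda)=\{0\}$ for normal $N$ (see [10]). The last display in Step 3 proves the known fact that $A_2=A_1^2$ and $A_3=A_1^3$ imply quasinormality (see [5]).
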